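\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Sq}{S/\!/q}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Fl}{\mathit{Fl}}
\newcommand{\MUG}{MU^{((G))}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\title[Formal groups in characteristic \(p^{e}\)]{The formal groups of commutative ring spectra of characteristic \(p^{e}\) with applications to May's nilpotence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A complex oriented \(E_{\infty}\)-ring spectrum in which \(p=0\) has additive formal group. We extend this to characteristic \(p^{e}\): the ideal of coefficients of the \(p^{e}\)-series is nilpotent in each range of degrees, with exponent polylogarithmic in the range. Conversely, a connective \(MU\)-algebra whose \(p^{e}\)-series vanishes loses no homotopy on smashing with the free \(E_{\infty}\)-ring of characteristic \(p^{e}\). Both statements come from one iterated Tate construction, analyzed by quotienting by Euler classes.

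For \(e\geq 2\), it follows that the optimal vanishing curve for the Adams spectral sequences of these rings is \(d^{1-1/e}\), up to logarithms. We deduce a sharp form of May's nilpotence theorem in finite characteristic: a class of degree \(d\) with trivial Hurewicz image becomes nilpotent in complex bordism with exponent \(d^{e-1+o(1)}\), and \(e-1\) cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

Steinberger proved that a commutative ring spectrum in which \(p=0\) is a wedge of Eilenberg--Mac Lane spectra \cite[Chapter III]{BMMS}, and the Hopkins--Mahowald construction of \(H\F_{p}\) as a Thom spectrum explains why (see \cite{MNN}). The formal group of such a ring is additive, and its Adams spectral sequence is concentrated on the zero line. If we know only that \(p^{e}=0\), both conclusions can fail. What survives is May's nilpotence conjecture, proved by Hopkins and by Mathew--Naumann--Noel: a class with trivial integral Hurewicz image is nilpotent \cite{MNN}. Its main step, which implies that a commutative ring spectrum of finite characteristic is \(K(n)\)-acyclic for all \(n\), reduces the conjecture to the nilpotence theorem \cite{DHS}.

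Rings of characteristic \(p^{e}\) appear as soon as one inverts Euler classes. For \(G=C_{2^{e}}\), the zeroth homotopy Mackey functor of the norm \(\MUG\) of Real bordism is constant \cite{HHR}, so the fixed points of \(a_{\lambda}^{-1}\MUG\), studied in \cite{MSZ}, have characteristic \(2^{e}\). Hill--Zeng take the complementary step of coning off Euler classes \cite{HZ}. They identify the quotient with the functions on a unit sphere, which is again a commutative ring. Here we use the two operations together to measure how much chromatic information a ring of finite characteristic can carry.

Fix \(q=p^{e}\), and let \(J_{q}\subset MU_{\ast}\) be the ideal generated by the coefficients of the \(q\)-series \([q](x)\). Our first result says that in characteristic \(q\), the formal group is very nearly killed by \(q\).

\begin{theorem}\label{thm:Main}
Let \(m\geq 0\) and \(N=\lceil\log_{2}(m+2)\rceil\). In any complex oriented commutative ring spectrum of characteristic \(q\), every element of \(J_{q}^{\,q^{2}N^{2}}\) of degree at most \(2m\) is zero.
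\end{theorem}

There is a converse. Let \(\Sq\) be the commutative ring spectrum obtained by freely setting \(q=0\).

\begin{theorem}\label{thm:Converse}
Let \(B\) be a connective associative \(MU\)-algebra whose \(q\)-series is zero. Then the map
\[
\pi_{\ast}B\to\pi_{\ast}\big(B\wedge\Sq\big)
\]
is injective.
\end{theorem}

We prove both theorems in Section~\ref{sec:FormalGroup}. On a formal group of height \(n\), the leading coefficient of the \(q\)-series is \(v_{n}^{\ell_{n}}\), where
\[
\ell_{n}=1+p^{n}+p^{2n}+\dots+p^{(e-1)n}.
\]
This number turns out to govern the nilpotence of \(v_{n}\).

\begin{theorem}\label{thm:Order}
There is a constant \(C\), depending only on \(q\), such that for all \(n\geq 1\) we have
\[
v_{n}^{\ell_{n}-1}\neq 0\quad\text{and}\quad v_{n}^{Cn^{3}\ell_{n}}=0
\]
in \(MU_{\ast}(\Sq)\). The second relation therefore holds in every complex oriented commutative ring spectrum of characteristic \(q\).
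\end{theorem}

Nilpotence theorems can be restated as sublinear vanishing curves in Adams spectral sequences, and one would like to know how fast these curves grow (see \cite{Mathew} for the language of exponents of nilpotence). For the Adams--Novikov spectral sequence of the sphere, Hopkins and Smith expected a square root. In finite characteristic, we can answer the corresponding question for complex oriented rings. Let \(g_{q}(d)\) be the largest mod \(p\) Adams filtration of a non-zero class of degree at most \(d\) in a connective module over a complex oriented commutative ring spectrum of characteristic \(q\).

\begin{theorem}\label{thm:Curve}
For \(e\geq 2\) and \(d\geq 2q\), we have
\[
\Big(\frac{d}{2q}\Big)^{1-1/e}\leq g_{q}(d)\leq e+6p^{2}\,d^{1-1/e}\,\lceil\log_{2}(d+2)\rceil^{3/e}.
\]
\end{theorem}

Thus a square root is the right answer in characteristic \(p^{2}\) and the wrong answer in every higher characteristic. We also obtain the optimal exponent in the passage from ordinary homology to complex bordism in May's theorem. Here no orientation is assumed.

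\begin{theorem}\label{thm:May}
Let \(e\geq 2\). There is a constant \(C\), depending only on \(q\), with the following property. If \(A\) is a connective commutative ring spectrum of characteristic \(q\), and if \(x\in\pi_{d}A\), with \(d\geq 2\), has trivial image in \(H_{\ast}(A;\F_{p})\), then
\[
x^{k}=0\in MU_{\ast}A\quad\text{for all}\quad k\geq Cd^{e-1}(\log d)^{3}.
\]
For infinitely many \(d\), there are such \(A\) and \(x\) with \(x^{k}\neq 0\) in \(MU_{\ast}A\) for all \(k\leq (d/2)^{e-1}\).
\end{theorem}

These two theorems are proved in Section~\ref{sec:Curves}. They do not settle the question of Hopkins and Smith for the sphere, and we say precisely what is left open in Section~\ref{sec:Further}.

The closest earlier bound known to us is \cite[Theorem 2.1]{MNN}, which says that an even class killed by \(p^{e}\) in a \(K(n)\)-local algebra over Lubin--Tate theory has vanishing \((p+1)^{e}\)th power. Since \(v_{n}\) is invertible there, this does not bound the order of \(v_{n}\). The number \(\ell_{1}\) also occurs in a different setting, as the order of nilpotence of \(v_{1}\) in the mod \(p\) \(K\)-theory of \(\Z/p^{e}\), by work of Antieau--Krause--Nikolaus and Krause--Senger \cite{AKN, KS}.

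Our method is to apply one construction to two groups. If the transfer of a finite group \(G\) acts trivially on a spectrum, then that spectrum splits off its iterated \(G\)-Tate constructions (Section~\ref{sec:Transfers}). If \(G\) has exponent \(q\), then each Tate construction adjoins a nearly \(q\)-torsion point to the formal group, and after logarithmically many steps there are enough points to interpolate the \(q\)-series (Section~\ref{sec:Quotienting}). A Sylow subgroup of \(\Sigma_{q}\) gives Theorem~\ref{thm:Main}, and \(C_{q}\) gives Theorem~\ref{thm:Converse}. The ingredients are classical. Applying power operations to the order of a class goes back to Nishida \cite{Nishida}, the use of flag bundles to Quillen \cite{QuillenSpectrum}, and the interpretation of Tate spectra through torsion points to Greenlees--Sadofsky and Ando--Morava--Sadofsky \cite{GS, AMS}.

\subsection*{Conventions}
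All spectra are \(p\)-local, and ``commutative'' means \(E_{\infty}\). A ring spectrum has characteristic \(q\) if \(q=0\) in \(\pi_{0}\). Complex orientations are only maps of homotopy ring spectra. The ring \(\Sq\) is the pushout of the two maps from the free commutative ring spectrum on \(S^{0}\) to the sphere which classify \(q\) and \(0\). It is connective, and it maps to every commutative ring spectrum of characteristic \(q\).

We regard \(BP_{\ast}\) as a subring of \(MU_{\ast}\), and we take \(v_{n}\) to be the coefficient of \(x^{p^{n}}\) in the \(p\)-series of the universal \(p\)-typical law. Then \(v_{0}=p\), the \(v_{n}\) with \(n\geq 1\) are polynomial generators of \(BP_{\ast}\), and all \(v_{n}\) have trivial mod \(p\) Hurewicz image. The ideal \(J_{q}\) is unchanged by a change of coordinate, so it is also generated by the coefficients of the \(p\)-typical \(q\)-series.

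For a commutative ring spectrum \(B\) and classes \(b_{a}\in\pi_{\ast}B\), we write \(B/(b_{1},\dots,b_{r})\) for the smash product over \(B\) of the cofibers of the \(b_{a}\).

\section{Transfers and Tate spectra}\label{sec:Transfers}

For a finite group \(G\), a finite \(G\)-set determines a class in the stable cohomotopy of \(BG\). This assignment is additive, it commutes with restriction along homomorphisms, and it takes induction to transfer. The free orbit gives the transfer map
\[
\tr_{G}\colon\Sigma^{\infty}BG_{+}\to S^{0}.
\]

\begin{definition}
A spectrum \(E\) \emph{kills the transfer of \(G\)} if \(\tr_{G}\wedge E\) is null.
\end{definition}

If \(A\) is a ring spectrum and \(\tr_{G}\) maps to zero in \(A^{0}(BG)\), then every \(A\)-module kills the transfer of \(G\). We have two sources of examples.

\begin{proposition}\label{prop:Symmetric}
Let \(A\) be a commutative ring spectrum of characteristic \(q\), and let \(G\) be a Sylow \(p\)-subgroup of \(\Sigma_{q}\). Then \(\tr_{G}\) is zero in \(A^{0}(BG)\).
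\end{proposition}
\begin{proof}
Let \(M_{j}\) be the \(\Sigma_{j}\)-set of all maps \(\{1,\dots,j\}\to\{1,\dots,q\}\), and let \(I_{j}\subset M_{j}\) be the subset of injections. The class of \(M_{j}\) in \(A^{0}(B\Sigma_{j})\) is the \(j\)th total power operation applied to \(q\). Since \(q=0\), it vanishes for all \(j\geq 1\).

Sort the elements of \(M_{j}\) by the partition of \(\{1,\dots,j\}\) into fibers. The orbit of a partition with \(i\) blocks and stabilizer \(H\) contributes \(\Sigma_{j}\times_{H}I_{i}\), where \(H\) acts on \(I_{i}\) by permuting the blocks. The discrete partition contributes \(I_{j}\), and all of the others have \(1\leq i<j\). By induction on \(j\), the class of \(I_{j}\) is zero.

Now \(I_{q}\) is the free \(\Sigma_{q}\)-orbit. Its restriction to \(G\) consists of \([\Sigma_{q}:G]\) free orbits, and this index is a unit.
\end{proof}

\begin{proposition}\label{prop:Cyclic}
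If \(B\) is an \(MU\)-algebra whose \(q\)-series is zero, then \(\tr_{C_{q}}\) is zero in \(B^{0}(BC_{q})\).
\end{proposition}
\begin{proof}
By Quillen's formula \cite[Section 4]{QuillenElementary}, the class of the transfer in \(MU^{0}(BC_{q})\) is pulled back from the power series \([q](x)/x\) in \(MU^{0}(\mathbb{CP}^{\infty})\).
\end{proof}

Killing the transfer has a strong consequence for the Tate construction.

\begin{lemma}\label{lem:TateSplit}
Give \(E\) the trivial \(G\)-action. If \(E\) kills the transfer of \(G\), then the natural map \(E\to E^{tG}\) has a retraction.
\end{lemma}
\begin{proof}
Restriction to a point of \(BG\) is a retraction \(E^{hG}\to E\). Its composite with the norm \(E_{hG}\to E^{hG}\) is \(\tr_{G}\wedge E\), so it extends over the cofiber of the norm.
\end{proof}

\section{Quotienting by Euler classes on flag bundles}\label{sec:Quotienting}

Throughout this section, \(G\) is a finite group in which every element has order dividing \(q\), and \(V\) is a faithful unitary representation of \(G\) of dimension \(r\geq 1\).

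\subsection{A Tate construction with Chern roots}

Let \(\Fl\) be the \(G\)-manifold of ordered orthogonal decompositions of \(V\) into lines, and let \(L_{1},\dots,L_{r}\) be the tautological line bundles. The Borel construction \(X=\Fl_{hG}\) is connected, and we have Euler classes
\[
x_{a}=c_{1}(L_{a})\in MU^{2}(X).
\]

\begin{definition}
For a spectrum \(E\), let
\[
T(E)=F\big(\Fl_{+},E\big)^{tG},
\]
and let \(T^{N}\) be the \(N\)-fold iterate of \(T\).
\end{definition}

By \cite[Theorem I.3.1]{NS}, the functor \(T\) is lax symmetric monoidal, as are the natural maps
\[
E\to F(X_{+},E)\to T(E).
\]
In particular, if \(E\) is a module over a commutative ring spectrum \(R\), then \(T^{N}E\) is a module over the commutative ring spectrum \(T^{N}R\), and \(E\to T^{N}E\) is \(R\)-linear.

\begin{proposition}\label{prop:Split}
If an \(MU\)-module \(E\) kills the transfer of \(G\), then for every \(N\), the map \(E\to T^{N}E\) has a retraction as a map of spectra.
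\end{proposition}
\begin{proof}
Choose monomials in the \(x_{a}\), including \(1\), which restrict to a basis of \(MU^{\ast}(\Fl)\). They give a Borel \(G\)-equivalence from a finite wedge of shifts of \(E\) to \(F(\Fl_{+},E)\). Hence \(E^{tG}\to T(E)\) has a retraction. By Lemma~\ref{lem:TateSplit}, so does \(E\to T(E)\). If \(\rho\) is a retraction of the latter, then \(\rho\circ T\rho\circ\dots\circ T^{N-1}\rho\) is the desired map.
\end{proof}

\subsection{Properties of the Chern roots}

The classes \(x_{a}\) are \(q\)-torsion points of the formal group up to nilpotents, and in the Tate spectrum they cannot all vanish.

\begin{lemma}\label{lem:Torsion}
For each \(a\), we have \(\big([q](x_{a})\big)^{r}=0\) in \(MU^{\ast}(X)\).
\end{lemma}
\begin{proof}
The character of \(\psi^{q}V\) sends \(g\) to \(\chi_{V}(g^{q})=r\), so \(\psi^{q}V=r\) in the representation ring. On \(X\), this says that \(\bigoplus_{a}L_{a}^{\otimes q}\) has trivial reduced class in \(K\)-theory. Its Chern classes vanish, and hence
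\[
\prod_{a}\big(t-[q](x_{a})\big)=t^{r}.
\]
Now set \(t=[q](x_{a})\).
\end{proof}

\begin{lemma}\label{lem:Free}
If \(B\) is a commutative \(MU\)-algebra, then \(T(B)/(x_{1},\dots,x_{r})\simeq\ast\).
\end{lemma}
\begin{proof}
We use the fiberwise form of the description of a quotient by an Euler class in \cite[Section 3.1]{HZ}. For a line bundle \(L\) over a \(G\)-space \(Y\), the cofiber sequence
\[
S(L)_{+}\to Y_{+}\to Y^{L}
\]
and the Thom isomorphism give a Borel \(G\)-equivalence
\[
F(Y_{+},B)/c_{1}(L)\simeq F\big(S(L)_{+},B\big).
\]
Applying this to \(L_{1},\dots,L_{r}\) in turn identifies \(F(\Fl_{+},B)/(x_{1},\dots,x_{r})\) with \(F(U_{+},B)\), where \(U\) is the manifold of unitary frames in \(V\). Since \(V\) is faithful, \(U\) is a finite free \(G\)-CW complex. The Tate construction of \(F(U_{+},B)\) therefore vanishes.
\end{proof}

The conclusion of Lemma~\ref{lem:Free} is stable under perturbation.

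\begin{lemma}\label{lem:Perturb}
Let \(B\) be a commutative ring spectrum, and let \(Z\) be a connected pointed space. Suppose that \(f_{1},\dots,f_{r}\in B^{\ast}(Z)\) restrict to \(b_{1},\dots,b_{r}\in\pi_{\ast}B\) at the base point. If \(B/(b_{1},\dots,b_{r})\simeq\ast\), then \(F(Z_{+},B)/(f_{1},\dots,f_{r})\simeq\ast\).
\end{lemma}
\begin{proof}
Each \(f_{a}\) is a graded endomorphism of the constant local system \(B\) on \(Z\). The smash product of the cofibers is a local system whose fiber at the base point is contractible, so it is zero. Its spectrum of sections is the stated quotient.
\end{proof}

\subsection{Interpolating the \(q\)-series}

\begin{notation}
Fix \(m\geq 0\), and let \(R=\tau_{\leq 2m}MU\).
\end{notation}

Over \(R_{\ast}\), the formal group law and its inverse are polynomials, and \([q](x)\) is a polynomial of degree at most \(m+1\). Consequently, for any commutative \(R\)-algebra \(B\), the formal sum \(+_{F}\) makes \(\pi_{-2}B\) an abelian group, with no convergence conditions. We will use that \(u+_{F}v\) lies in the ideal \((u,v)\), and that \(u-_{F}v\) is divisible by \(u-v\).

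\begin{theorem}\label{thm:Interpolation}
Suppose that \(2^{N}\geq m+2\), and let \(c=N(r-1)+1\). Then the ideal \(J_{q}^{c^{2}}\) maps to zero in \(\pi_{\ast}T^{N}R\).
\end{theorem}
\begin{proof}
Write \(B_{i}=T^{i}R\). For each \(i\), we have maps of commutative ring spectra
\[
F(X^{N}_{+},R)\to F\big(X^{N-i}_{+},B_{i}\big)\to B_{N},
\]
where the \(j\)th factor of \(X^{N}\) is the one used in passing from \(B_{j-1}\) to \(B_{j}\). Let \(x_{j,a}\) denote the class \(x_{a}\) on the \(j\)th factor, as well as its images. Let \(Y_{i}\) be the finite list of all formal sums of the classes
\[
[\epsilon_{j,b}](x_{j,b}),\qquad j>i,\quad 1\leq b\leq r,
\]
one sum for each choice of the \(\epsilon_{j,b}\in\{-1,0,1\}\). In particular, \(Y_{N}=\{0\}\). Define
\[
f_{i,a}=\prod_{y\in Y_{i}}\big(x_{i,a}+_{F}y\big).
\]

\emph{Step 1: the quotients are contractible.} Regarded as a class in \(B_{i}^{\ast}(X^{N-i})\), the element \(f_{i,a}\) restricts at the base point to a power of \(x_{i,a}\). The quotient of \(B_{i}\) by powers of \(x_{i,1},\dots,x_{i,r}\) lies in the thick subcategory generated by \(B_{i}/(x_{i,1},\dots,x_{i,r})\), which is contractible by Lemma~\ref{lem:Free}. Lemma~\ref{lem:Perturb} and base change to \(B_{N}\) now give
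\begin{equation}\label{eqn:Cover}
B_{N}/(f_{i,1},\dots,f_{i,r})\simeq\ast\qquad\text{for } 1\leq i\leq N.
\end{equation}

\emph{Step 2: the local statement.} For \(\alpha=(a_{1},\dots,a_{N})\in\{1,\dots,r\}^{N}\), let
\[
B_{\alpha}=B_{N}\big[f_{1,a_{1}}^{-1},\dots,f_{N,a_{N}}^{-1}\big].
\]
We claim that \(J_{q}^{c}\) maps to zero in \(\pi_{\ast}B_{\alpha}\). For each subset \(S\subset\{1,\dots,N\}\), let \(z_{S}\) be the formal sum of the \(x_{i,a_{i}}\) with \(i\in S\). Suppose that \(S\neq S'\), let \(i\) be the least element of their symmetric difference, and say that \(i\in S\). Then
\[
z_{S}-_{F}z_{S'}=x_{i,a_{i}}+_{F}y
\]
for some \(y\in Y_{i}\). This divides \(f_{i,a_{i}}\), so it is a unit. Hence \(z_{S}-z_{S'}\) is a unit.

Let \(\mathfrak n\) be the ideal generated by the \(N\) classes \([q](x_{i,a_{i}})\) in the commutative ring of even degree elements of \(\pi_{\ast}B_{\alpha}\). By Lemma~\ref{lem:Torsion}, each generator has vanishing \(r\)th power, so \(\mathfrak n^{c}=0\). Since \([q]\) is a homomorphism, \([q](z_{S})\in\mathfrak n\) for all \(S\). Modulo \(\mathfrak n\), the polynomial \([q](x)\) thus has at least \(m+2\) roots with invertible differences, and it has degree at most \(m+1\). The Vandermonde determinant shows that all of its coefficients lie in \(\mathfrak n\). This proves the claim.

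\emph{Step 3: gluing.} Let \(\check C_{i}\) be the \v{C}ech complex of \(B_{N}\) on the classes \(f_{i,1},\dots,f_{i,r}\). It has a filtration with \(r\) layers, the \(k\)th of which is a shift of the wedge of the localizations of \(B_{N}\) at \(k\) of these classes. The fiber of \(B_{N}\to\check C_{i}\) is a colimit of shifts of quotients of \(B_{N}\) by powers of the \(f_{i,a}\), so it vanishes by \eqref{eqn:Cover}. Therefore
\[
B_{N}\simeq\check C_{1}\wedge_{B_{N}}\dots\wedge_{B_{N}}\check C_{N}.
\]
The product filtration on the right has \(N(r-1)+1=c\) layers, and each layer is a wedge of modules over the various \(B_{\alpha}\). By Step 2, the homotopy of each layer is annihilated by \(J_{q}^{c}\). It follows that \(J_{q}^{c^{2}}\) annihilates \(\pi_{\ast}B_{N}\).
\end{proof}

For a cyclic group, we may take \(r=1\). Then \(\Fl\) is a point and \(c=1\).

\begin{corollary}\label{cor:Cyclic}
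If \(2^{N}\geq m+2\), then the \(N\)-fold iterated \(C_{q}\)-Tate construction of \(R\) is a commutative ring spectrum whose \(q\)-series is zero. In particular, it has characteristic \(q\).
\end{corollary}

\section{The formal group in characteristic \(q\)}\label{sec:FormalGroup}

\subsection{The \(q\)-series}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
If \(A\) is complex oriented of characteristic \(q\), then the map \(MU_{\ast}\to\pi_{\ast}A\) factors through \(MU_{\ast}(\Sq)\). It therefore suffices to show that \(J_{q}^{\,q^{2}N^{2}}\) maps to zero in the homotopy of
\[
E=\tau_{\leq 2m}\big(MU\wedge\Sq\big).
\]
This is a commutative \(R\)-algebra of characteristic \(q\).

Let \(G\) be a Sylow \(p\)-subgroup of \(\Sigma_{q}\), and let \(V=\mathbb C^{q}\) be the permutation representation. Every element of \(G\) has order dividing \(q\). By Propositions~\ref{prop:Symmetric} and~\ref{prop:Split}, the \(R_{\ast}\)-linear map
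\[
\pi_{\ast}E\to\pi_{\ast}T^{N}E
\]
is injective. The target is a module over \(\pi_{\ast}T^{N}R\), so by Theorem~\ref{thm:Interpolation} it is annihilated by \(J_{q}^{c^{2}}\), where \(c=N(q-1)+1\leq qN\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Converse}]
Fix \(m\), choose \(N\) with \(2^{N}\geq m+2\), and let \(T\) be the \(C_{q}\)-Tate construction. The truncation \(E=\tau_{\leq 2m}B\) is an \(R\)-algebra whose \(q\)-series is zero. By Propositions~\ref{prop:Cyclic} and~\ref{prop:Split}, the composite
\[
B\to E\to T^{N}E
\]
is injective on homotopy in degrees at most \(2m\). The target is a \(T^{N}R\)-module, and hence an \(\Sq\)-module by Corollary~\ref{cor:Cyclic}. The composite therefore factors through \(B\wedge\Sq\). Since \(m\) was arbitrary, we are done.
\end{proof}

\subsection{The order of \(v_{n}\)}

To pass from \(J_{q}\) to the individual generators, we use the Brian\c{c}on--Skoda theorem in the form due to Lipman--Sathaye. A bar denotes integral closure.

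\begin{theorem}[{\cite{LS}, \cite[Section 13.3]{HuSw}}]\label{thm:BS}
If \(\mathfrak b\) is an ideal in a regular Noetherian ring of dimension \(k\geq 1\), then \(\overline{\mathfrak b^{k}}\subset\mathfrak b\).
\end{theorem}

\begin{lemma}\label{lem:Algebra}
Let \(P=\Z_{(p)}[v_{1},\dots,v_{h}]\), regarded as a quotient of \(BP_{\ast}\), and let \(J\subset P\) be generated by the coefficients of the \(q\)-series. Then for \(1\leq n\leq h\), we have
\[
v_{n}^{(h+1)\ell_{n}}\in J.
\]
\end{lemma}
\begin{proof}
The ring \(P\) is regular of dimension \(h+1\), and \(\overline{J}^{\,h+1}\subset\overline{J^{h+1}}\). By Theorem~\ref{thm:BS}, it is enough to show that \(v_{n}^{\ell_{n}}\in\overline{J}\). By the valuative criterion for integral closure, we must show that
\[
\nu(J)\leq\ell_{n}\,\nu(v_{n})
\]
for every integer valued valuation \(\nu\) which is non-negative on \(P\).

For an irrational number \(t>0\), extend \(\nu\) to a valuation on \(P[[x]]\) by
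\[
\nu_{t}\Big(\sum c_{j}x^{j}\Big)=\min_{j}\big(\nu(c_{j})+jt\big).
\]
If \(g\neq 0\) has no constant term, then \(s=\nu_{t}(g)\) is again positive and irrational. For \(f=\sum c_{j}x^{j}\), the non-zero terms \(c_{j}g^{j}\) of \(f\circ g\) then have distinct valuations, and so \(\nu_{t}(f\circ g)=\nu_{s}(f)\). Taking \(f=[p](x)\) and looking at the coefficient of \(x^{p^{n}}\), we find
\[
\nu_{t}\big([p^{k+1}](x)\big)\leq\nu(v_{n})+p^{n}\,\nu_{t}\big([p^{k}](x)\big).
\]
By induction,
\[
\nu(J)\leq\nu_{t}\big([q](x)\big)\leq\ell_{n}\,\nu(v_{n})+q^{n}t.
\]
Now let \(t\) tend to zero.
\end{proof}

\begin{notation}
Let \(L(m)=q^{2}\lceil\log_{2}(m+2)\rceil^{3}\).
\end{notation}

\begin{corollary}\label{cor:Order}
For all \(n\geq 1\), the class \(v_{n}^{L(m)\ell_{n}}\) is zero in \(\pi_{\ast}\tau_{\leq 2m}(MU\wedge\Sq)\).
\end{corollary}
\begin{proof}
Let \(N=\lceil\log_{2}(m+2)\rceil\), and let \(h\) be the largest integer with \(p^{h}-1\leq m\). Then \(h+1\leq N\). For \(n>h\), the class \(v_{n}\) is already zero for degree reasons, so the map from \(BP_{\ast}\) factors through the ring \(P\) of Lemma~\ref{lem:Algebra}. For \(n\leq h\), that lemma shows that \(v_{n}^{N\ell_{n}}\) lies in the ideal generated by the image of \(J_{q}\). Its \(q^{2}N^{2}\)th power is zero by Theorem~\ref{thm:Main}.
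\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Order}]
The class \(v_{n}^{L(m)\ell_{n}}\) has degree \(2(q^{n}-1)L(m)\). Choose an integer \(D\), depending only on \(q\), so that
\[
q^{n+2}(Dn)^{3}\leq 2^{Dn}-2
\]
for all \(n\geq 1\), and let \(m=2^{Dn}-2\). Then this degree is at most \(2m\), and Corollary~\ref{cor:Order} gives the vanishing statement with \(C=q^{2}D^{3}\).

For the non-vanishing, recall that connective Morava \(K\)-theory \(k(n)\), with \(k(n)_{\ast}=\F_{p}[v_{n}]\), is an associative \(MU\)-algebra at every prime \cite[Section 3]{Ang}. For degree reasons, its \(p\)-series is divisible by \(x^{p^{n}}\), and hence its \(q\)-series is divisible by \(x^{q^{n}}\). The non-zero coefficients of the latter have degree at least \(2(q^{n}-1)\), so Theorem~\ref{thm:Converse} applies to
\[
B=\tau_{\leq 2(q^{n}-2)}k(n).
\]
The class \(v_{n}^{\ell_{n}-1}\) has degree \(2(q^{n}-p^{n})\) and is non-zero in \(\pi_{\ast}B\). It is therefore non-zero in \(\pi_{\ast}(B\wedge\Sq)\), and a fortiori in \(MU_{\ast}(\Sq)\).
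\end{proof}

\section{Vanishing curves and May's theorem}\label{sec:Curves}

From now on, we assume that \(e\geq 2\). For \(n\geq 1\), this gives
\begin{equation}\label{eqn:Ell}
p^{n(e-1)}\leq\ell_{n}-1<\ell_{n}\leq 2p^{n(e-1)}.
\end{equation}

\subsection{The Adams filtration}

Recall that a homotopy class has Adams filtration at least \(s\) if it factors as a composite of \(s\) maps which vanish in mod \(p\) homology. Maps into an \(H\F_{p}\)-module are detected in homology. By lifting one step at a time, we see that in a spectrum with a filtration by \(s\) layers, each an \(H\F_{p}\)-module, every class of Adams filtration at least \(s\) is zero.

\begin{proposition}\label{prop:Upper}
Let \(M\) be a connective \(\Sq\)-module, and let \(d\geq 1\). A non-zero class in \(MU_{\ast}M\) of degree at most \(d\) has Adams filtration at most
\[
e+6\,L(d)^{1/e}\,d^{1-1/e}.
\]
\end{proposition}
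\begin{proof}
Let \(h\) be the largest integer with \(|v_{h}|\leq d\), and let
\[
Y=BP\langle h\rangle\wedge M.
\]
The spectrum \(MU\) is a wedge of non-negative suspensions of \(BP\), and \(BP\wedge M\to Y\) is injective on homotopy through degree \(d\). It therefore suffices to prove the bound for \(\pi_{\ast}Y\). We regard \(BP\langle h\rangle\) as a quotient \(MU\)-module of \(MU\), so that \(Y\) is a connective module over \(MU\wedge\Sq\).

Write \(L=L(d)\), let \(K_{0}=e\), and for \(1\leq n\leq h\), let
\[
K_{n}=\min\big(L\ell_{n},\ \lfloor d/|v_{n}|\rfloor+1\big).
\]
By Corollary~\ref{cor:Order} or for degree reasons, \(v_{n}^{K_{n}}=0\) in the homotopy of the commutative ring spectrum \(\Lambda=\tau_{\leq d}(MU\wedge\Sq)\). Setting
\[
Q=MU/\big(v_{0}^{K_{0}},\dots,v_{h}^{K_{h}}\big),
\]
we see that \(\Lambda\to\Lambda\wedge_{MU}Q\) has a \(\Lambda\)-linear retraction. Since \(\tau_{\leq d}Y\) is a \(\Lambda\)-module, it is a retract of \((\tau_{\leq d}Y)\wedge_{MU}Q\). Hence
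\[
Y\to Y\wedge_{MU}Q
\]
is injective on homotopy through degree \(d\).

Each \(MU/v_{n}^{K_{n}}\) has a filtration with \(K_{n}\) layers, all shifts of \(MU/v_{n}\). The product filtration on \(Y\wedge_{MU}Q\) has \(1+\sum(K_{n}-1)\) layers, each a wedge of shifts of
\[
\big(BP\langle h\rangle/(v_{0},\dots,v_{h})\big)\wedge M\simeq H\F_{p}\wedge M.
\]
A non-zero class thus has Adams filtration at most \(\sum(K_{n}-1)\).

It remains to estimate this sum. Let \(w=(d/L)^{1/e}\). By \eqref{eqn:Ell}, the terms with \(n\geq 1\) and \(p^{n}\leq w\) contribute at most
\[
\sum_{p^{n}\leq w}2Lp^{n(e-1)}\leq 4Lw^{e-1}.
\]
Since \(|v_{n}|\geq p^{n}\), the terms with \(n\geq 1\) and \(p^{n}>w\) contribute at most \(2d/w\). Both \(Lw^{e-1}\) and \(d/w\) are equal to \(L^{1/e}d^{1-1/e}\), and the term \(n=0\) is less than \(e\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Curve}]
A module \(M\) over a complex oriented commutative ring spectrum of characteristic \(q\) is an \(\Sq\)-module, and the orientation makes it a retract of \(MU\wedge M\). The upper bound is then Proposition~\ref{prop:Upper}, since \((q^{2})^{1/e}=p^{2}\).

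For the lower bound, choose \(n\geq 1\) with \(2q^{n}\leq d<2q^{n+1}\). By Theorem~\ref{thm:Order}, the class \(v_{n}^{\ell_{n}-1}\) is non-zero in the homotopy of \(MU\wedge\Sq\), and its degree is less than \(d\). Multiplication by \(v_{n}\) vanishes in mod \(p\) homology, so this class has Adams filtration at least
\[
\ell_{n}-1\geq (q^{n})^{1-1/e}\geq\Big(\frac{d}{2q}\Big)^{1-1/e}.\qedhere
\]
\end{proof}

\subsection{The exponent of nilpotence}

\begin{proof}[Proof of Theorem~\ref{thm:May}]
Multiplication by \(x\) vanishes in mod \(p\) homology, so the image of \(x^{k}\) in \(MU_{kd}A\) has Adams filtration at least \(k\). By Proposition~\ref{prop:Upper}, this image is zero once
\[
k>e+6\,L(kd)^{1/e}(kd)^{1-1/e}.
\]
It is enough to have \(k\geq 2e\) and \(k>12^{e}L(kd)\,d^{e-1}\). Take \(k=\lceil Cd^{e-1}(\log d)^{3}\rceil\). Then \(L(kd)\) is at most a constant depending on \(q\) times \((\log C+\log d)^{3}\), so both inequalities hold for all \(d\geq 2\) when \(C\) is large. The higher powers of \(x\) then vanish as well.

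For the last statement, take \(A=MU\wedge\Sq\) and \(x=v_{n}\), so that \(d=2(p^{n}-1)\). The map \(\pi_{\ast}A\to MU_{\ast}A\) is injective, and by Theorem~\ref{thm:Order} and \eqref{eqn:Ell}, we have \(x^{k}\neq 0\) for all \(k\leq p^{n(e-1)}\). This number exceeds \((d/2)^{e-1}\).
\end{proof}

Letting the characteristic grow with the degree gives a qualitative consequence.

\begin{corollary}
At each prime \(p\), the order of nilpotence of a torsion class with trivial mod \(p\) Hurewicz image in a connective commutative ring spectrum is not bounded by any polynomial in its degree and its additive order.
\end{corollary}
\begin{proof}
Take \(e=n\) in the example above. The class \(v_{n}\) has degree \(d=2(p^{n}-1)\) and additive order at most \(p^{n}\leq d\), while its order of nilpotence exceeds \((d/2)^{n-1}\).
\end{proof}

\section{Towards the unoriented case}\label{sec:Further}

Theorems~\ref{thm:Order}, \ref{thm:Curve}, and~\ref{thm:May} determine the relevant exponents, but the upper and lower bounds differ by logarithmic factors. These come from the \(N\) iterations of the Tate construction and from Theorem~\ref{thm:BS}, and we do not know whether they are necessary.

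The more serious restriction is the orientation. Proposition~\ref{prop:Symmetric} and Lemma~\ref{lem:TateSplit} apply to any commutative ring spectrum of characteristic \(q\), but in Proposition~\ref{prop:Split} we need complex bordism to descend along the flag bundle. For an unoriented ring, such as the fixed points of \(a_{\lambda}^{-1}\MUG\), Proposition~\ref{prop:Upper} therefore says that classes above the curve have trivial image in complex bordism. It does not say that they vanish. Bounding the classes which remain is a question about Adams--Novikov filtration, of the same kind as the one Hopkins and Smith asked about the sphere, and we have not answered it. The lower bounds do apply without change: no vanishing curve for the connective modules over all commutative ring spectra of characteristic \(p^{e}\) can grow more slowly than \(d^{1-1/e}\).

\end{document}
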